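\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vm}{v_{\min}}

\title{The Value of Reputation under Observational Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent A patient seller faces a sequence of buyers. Each buyer observes all earlier buyers' choices, the details of the last $K$ periods, and a private signal about the seller's current action. I determine the seller's worst equilibrium payoff when $K$ is large and the commitment type is rare. For a broad class of finite games and signals, it is the larger of his minmax payoff and the value of a static program, in which buyers respond optimally to their information while their choices are independent of the seller's type. The value of this program remains a lower bound whatever else buyers privately know about past play. If the signal is sometimes inconclusive, reputation does not raise the seller's guarantee to his Stackelberg payoff, and in monotone-supermodular games it does not raise it at all. This is so even for unboundedly informative signals, contrary to a theorem of Pei (2020). Publishing a small fraction of such signals restores the Stackelberg payoff.

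\section{Introduction}\label{sec1}

In many markets nobody keeps a record of how a seller has treated his customers. A buyer can see what other people bought, hear about a few recent transactions, and examine the product in front of her. Can these sources replace the complete record on which the reputation theorem of Fudenberg and Levine (1989, 1992) relies? If they cannot, how much is a reputation worth?

Pei (2020) introduced a model for these questions.\footnote{Statements and theorem numbers refer to the version of June 2020. A revised version appeared as Pei (2023).} He shows that when buyers observe their predecessors' choices and the seller's last $K$ actions, a patient seller may gain nothing from the small chance that he is committed to high quality. He then gives each buyer a private signal about the seller's current action. His Theorems 4 and 4$'$ state that, in two classes of games, the seller secures his Stackelberg payoff for every $K$ if this signal is \textit{unboundedly informative}, for example a certificate that only a high-quality product can carry. This would parallel Smith and S{\o}rensen (2000), where unbounded private beliefs guarantee that society learns an exogenous state.

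This paper characterizes the seller's guarantee with no order structure on payoffs or signals. The characterization shows that the parallel fails, because buyers' private memories can cancel the information in their private signals.

To see how, consider a buyer who remembers only good conduct. She may refuse to buy without a certificate, because an opportunistic seller cheats precisely such buyers. Taken alone, her purchase is evidence of commitment. A buyer who remembers cheating, however, may buy without a certificate, because she expects the seller to make amends. Later buyers do not know which of these two they are observing. If purchases of the second kind make up for the missing certificates, the purchase record has the same distribution under both types of seller. Buyers keep responding to conclusive evidence about quality, yet society learns nothing. I call such an arrangement a \textit{camouflage}. Proposition \ref{P1} uses one to give a counterexample to Pei's Theorem 4 in a $2\times2$ game with one period of memory.

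A camouflage is a static object, defined by the stage game alone. Let $w$ be the infimum of the payoffs that camouflages give to the commitment action. Theorem \ref{T1} shows that a patient seller secures $w$ in every Bayes Nash equilibrium, whatever buyers privately observe about past play. This covers bounded memory, random sampling, networks and noisy word of mouth.

My main result, Theorem \ref{T2}, is the converse. When $K$ is large and the commitment type is rare, the patient seller's worst equilibrium payoff converges to
\[
\max\{\text{minmax payoff},\ w\}.
\]
The only requirement on the signal is that some realization rules out none of the seller's actions. Under my assumptions $w$ is always strictly below the Stackelberg payoff (Corollary \ref{C1}). In monotone-supermodular games it is at most the minmax payoff, so reputation has no value under any such signal (Corollary \ref{C2}). In other games it can lie strictly between the two.

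The difficulty in proving the converse is that the purchase record must do two conflicting jobs. It must hide the seller's type for a number of periods that grows with his patience. It must also reward and punish him, since it is the only lasting trace of his conduct. In my construction, buyers keep a private account of the seller's recent gains and clear it through rare public alarms. An alarm is itself a buyer's choice, so the seller can try to suppress it by producing a certificate. I deter this with a procedure in which he is always willing to let the alarm go through, because the following buyers punish him less if he does.

For policy, the results imply that it matters who sees the outcome of an inspection. An unforgeable certificate shown only to the current buyer may generate no reputational return. Adding any positive fraction of the certificates to the permanent record restores the Stackelberg payoff (Proposition \ref{P2}).

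\paragraph{Related Literature:} The closest work is Pei (2020, 2023). His negative results concern boundedly informative signals, including the case of no signal, and are unaffected by my counterexample. I use his observation that a patient seller can be motivated by public events whose probability is of the order of his discount rate.

Fudenberg and Levine (1992) and Gossner (2011) bound the long-run player's payoff by the worst best reply to an action that generates the same signals as the commitment action. Their arguments require each uninformed player to know what her predecessors knew. Theorem \ref{T1} uses Gossner's entropy inequality and drops this requirement. Together with Theorem \ref{T2}, it identifies the part of the reputation bound that is informationally robust, in the spirit of Bergemann and Morris (2016). Identification also fails in Ely and V\"alim\"aki (2003) and Luo and Wolitzky (2024), where the long-run player has private signals. Here the failure comes from the short-run players' private information.

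Liu (2011), Liu and Skrzypacz (2014) and Pei (2024) study limited records without observational learning. Camouflage resembles confounded learning in Smith and S{\o}rensen (2000), where agents with different preferences offset each other. My buyers have identical preferences, and the differences between them are created by the seller's own past actions. Finally, the construction uses promised continuation values as in Abreu, Pearce and Stacchetti (1990), the minmax payoff of Fudenberg, Kreps and Maskin (1990), and the familiar device of communicating through actions at the end of a block, as in H\"orner and Olszewski (2006).

\section{Baseline Model}\label{sec2}

A seller (he) with discount factor $\delta\in(0,1)$ meets a new buyer (she) in each period $t=0,1,\ldots$. At the start of the period both observe a randomization device $\xi_t$, drawn independently and uniformly from $[0,1]$. The seller chooses $a_t\in A$. The buyer privately observes a signal $s_t\in S$ drawn from $f(\cdot|a_t)$ and chooses $b_t\in B$. The sets $A$, $B$ and $S$ are finite, and each signal is possible under some action. The seller's and the buyer's stage payoffs are $u_1(a_t,b_t)$ and $u_2(a_t,b_t)$.

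With probability $\pi_0\in(0,1)$ the seller is a \textit{commitment type} who always plays $a^*$, for instance his Stackelberg action. Otherwise he is a \textit{strategic type} who maximizes the expectation of $\sum_t(1-\delta)\delta^tu_1(a_t,b_t)$. The seller's payoff always means the payoff of the strategic type.

I call $b^t\equiv(b_0,\ldots,b_{t-1})$ the \textit{record}. Before she sees her signal, buyer $t$ knows the record, the events of the last $K$ periods, and the current device:
\[
h^t\equiv\big(b^t,\ (a_\tau,\xi_\tau)_{\max\{0,t-K\}\le\tau<t},\ \xi_t\big).
\]
The seller observes all past actions and $\xi_0,\ldots,\xi_t$. This is the model of Section 5 of Pei (2020), with a device whose realizations are remembered for as long as the seller's actions are.\footnote{In Pei's baseline model a buyer sees only the current realization. The counterexample in Section \ref{sec3} uses no device, and Theorem \ref{T1} holds under any assumption about it.}

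\begin{Assumption}\label{A1}
The buyer has a unique best reply $b(a)$ to each $a\in A$.
\end{Assumption}
Write $b^*\equiv b(a^*)$, and call $u^*\equiv u_1(a^*,b^*)$ the \textit{commitment payoff}.

\begin{Assumption}\label{A2}
There is an action $a'$, with $b'\equiv b(a')$, such that $u_1(a^*,b')<\min\{u_1(a',b'),u^*\}$.
\end{Assumption}
This implies $a'\ne a^*$ and $b'\neq b^*$. It holds whenever the simultaneous-move game has a strict Nash equilibrium that gives the seller less than $u^*$, and hence under Pei's Assumptions 1 and 2 and Condition 1.

\begin{Assumption}\label{A3}
There is a signal $s^\circ$ such that $\gamma\equiv\min_{a\in A}f(s^\circ|a)>0$.
\end{Assumption}
For example, $s^\circ$ may be the event that the product was not inspected. The other signals may be arbitrarily informative.

A \textit{plan} is a map $\beta:S\to\Delta(B)$. Let $y(\alpha,\beta)\in\Delta(B)$ and $u_1(\alpha,\beta)$ be the distribution of the buyer's action and the seller's expected payoff when he plays $\alpha\in\Delta(A)$. The pair $(\alpha,\beta)$ is \textit{obedient} if there are fully mixed actions converging to $\alpha$ whose posteriors after each signal $s$ converge to a belief to which $\beta(s)$ is a best reply. The set $\OO$ of obedient pairs is compact. A plan that is optimal after the signals that are possible under $\alpha$ can always be completed to an obedient pair: after any other signal, best reply to the posterior derived from the uniform prior. The seller's \textit{minmax payoff} is
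\[
\vm\equiv\min_{(\alpha,\beta)\in\OO}\ \max_{a\in A}u_1(a,\beta).
\]

In a \textit{perfect Bayesian equilibrium} (PBE), the strategic type optimizes after every history, buyers' beliefs satisfy Bayes rule on the equilibrium path, and at every $h^t$ the buyer's forecast of $a_t$ and her plan form an obedient pair. Let $\underline V(\delta,\pi_0,K)$ be the infimum of the seller's PBE payoffs. Since he can always play a myopic best reply, $\underline V\ge\vm$.

\section{Reputation Failure under Unboundedly Informative Signals}\label{sec3}

Statement 1 of Theorem 4 in Pei (2020) asserts the following. If $|A|=2$ and some signal is possible only under $a^*$, then for every $K$ and $\pi_0$, the seller's lowest Bayes Nash equilibrium payoff is at least $u^*$ in the limit as $\delta\to1$. Consider the game
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $T$ & $N$\\\hline
$H$ & $1,1$ & $-1,0$\\\hline
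$L$ & $0,-1$ & $0,0$\\\hline
\end{tabular}
\end{center}
The Stackelberg action is $a^*=H$, and $u^*=1$. The buyer sees a certificate with probability $1/3$ if the seller plays $H$, and never if he plays $L$.

\begin{Proposition}\label{P1}
Let $K=1$, $\pi_0\le1/2$ and $\delta\ge4/5$. There is a Bayes Nash equilibrium, which makes no use of the device, in which the seller's payoff is $1/(1+\delta)$ and the record is independent of his type.
\end{Proposition}

\begin{proof}
Divide time into blocks of two periods. In a \textit{trust block}, $(H,T)$ is played twice. In the first period of a \textit{camouflage block}, the buyer plays $T$ and the strategic type plays $L$ with probability $1/3$. The second period depends on the seller's action in the first:
\begin{itemize}
\item After $L$, the seller plays $H$ and the buyer plays $T$.
\item After $H$, the strategic type plays $L$, and the buyer plays $T$ if and only if she sees a certificate.
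\end{itemize}
Under either type the second buyer plays $T$ with probability $1/3$, so the record is independent of the type.

Each block starts with a promised value $V\in[1/(1+\delta),1]$ that depends only on the record. Initially $V=1/(1+\delta)$. Define $V_N$, $V_T$ and $V'$ by
\begin{equation}\label{ex}
V=(1-\delta)+\delta^2V_N=(1-\delta)\delta+\delta^2V_T=(1-\delta^2)+\delta^2V'.
\end{equation}
If $V_T\le1$, a camouflage block is played, and the next value is $V_N$ or $V_T$ according to the second buyer's choice. Here $1/(1+\delta)\le V_N\le V_T\le1$. If $V_T>1$, a trust block is played and the next value is $V'$. Here $1\ge V'=V_T-(1-\delta)/\delta^2\ge1/(1+\delta)$, because $\delta\ge4/5$.

By (\ref{ex}), promises are kept and the seller is indifferent in the first period of a camouflage block. In its second period after $H$, playing $H$ instead of $L$ changes his payoff by
\[
-\frac{1-\delta}{3}+\frac{\delta}{3}(V_T-V_N)=\frac{1-\delta}{3}\Big(\frac{1-\delta}{\delta}-1\Big)<0.
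\]
In all other cases the buyer plays $T$ and the continuation value does not depend on his action, so $H$ is optimal.

The first buyer of a camouflage block assigns probability at least $2/3$ to $H$. Even without a certificate her odds on $H$ are at least $4/3$, so $T$ is optimal. A second buyer who remembers $H$ and sees no certificate puts weights $\frac23\pi_0$ and $\frac23(1-\pi_0)$ on the two types, so $N$ is optimal. All other buyers are certain that the seller plays $H$.
\end{proof}

The gap in Appendix C.1 of Pei (2020) is the following. A bound on the informativeness of $b_t$ is derived for a buyer who remembers only $a^*$. It is then applied to later buyers' beliefs about $b_t$, which also average over memories that contain other actions. The issue does not arise when $K=0$.

\section{The Value of Reputation}\label{sec4}

The next definition isolates the mechanism of the example. Think of $\mu$ as the distribution of the current buyer's forecast and plan given the record, and of $\nu$ as the same distribution conditional on the commitment type.

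\begin{Definition}
A \emph{camouflage} is a pair $(\mu,\nu)$ of finitely supported distributions on $\OO$ such that
\begin{enumerate}
\item $\supp\nu\subseteq\supp\mu$, and $\alpha(a^*)>0$ for every $(\alpha,\beta)\in\supp\nu$;
\item $\E_\mu[y(\alpha,\beta)]=\E_\nu[y(a^*,\beta)]$.
\end{enumerate}
Its payoff is $\E_\nu[u_1(a^*,\beta)]$. The \emph{camouflage value} $w$ is the infimum of these payoffs.
\end{Definition}

Mixtures of camouflages are camouflages. The \textit{trivial} camouflage, in which $\mu=\nu$ is concentrated on a pair with $\alpha=a^*$, has payoff $u^*$. When $\mu=\nu$ is any point mass, the second requirement is the self-confirming condition of Fudenberg and Levine (1992). Private information about the past allows $\mu$ and $\nu$ to differ.

The lower bound holds well beyond the baseline model. In a general \textit{information structure}, buyer $t$ observes $b^t$, $s_t$ and a message from a standard Borel space. The message is drawn before $a_t$ is chosen. Its distribution may depend in any way on past actions, signals and messages, but not directly on the type. The seller may or may not observe the messages.

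\begin{Theorem}\label{T1}
For every $\pi_0>0$ and $\varepsilon>0$ there is $\underline\delta<1$ such that, for every $\delta>\underline\delta$ and every information structure, the seller's payoff in every Bayes Nash equilibrium is at least $w-\varepsilon$.
\end{Theorem}

If $\vm\ge u^*$, the seller obtains his commitment payoff without any reputation. In the remaining case, bounded memory pushes him down to the larger of the two lower bounds.

\begin{Theorem}\label{T2}
Suppose Assumptions \ref{A1}--\ref{A3} hold and $\vm<u^*$. Then $w<u^*$. Fix $\varepsilon>0$ and $v$ with $\max\{\vm,w\}<v<u^*$. There are $\overline K$ and $\underline\delta<1$, and for each $K\ge\overline K$ a number $\overline\pi_0>0$, such that whenever $\pi_0<\overline\pi_0$ and $\delta>\underline\delta$, some PBE gives the seller a payoff within $\varepsilon$ of $v$. Consequently,
\begin{equation}\label{formula}
\lim_{K\to\infty}\ \limsup_{\pi_0\to0}\ \limsup_{\delta\to1}\ \underline V(\delta,\pi_0,K)=\max\{\vm,w\},
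\end{equation}
and the same holds with lower limits in place of upper limits.
\end{Theorem}

The proof is in Appendix \ref{secA}. Both lower bounds apply to every information structure in which the seller knows the record and the buyer's message, so bounded memory is asymptotically the worst of these structures. Without a commitment type the corresponding limit is $\vm$, by Lemma \ref{Lsettle}. The value of reputation is therefore exactly $\max\{w-\vm,0\}$.

\begin{Corollary}\label{C1}
Under Assumptions \ref{A1}--\ref{A3}, $\liminf_{\delta\to1}\underline V(\delta,\pi_0,K)\ge u^*$ for all $K$ and $\pi_0$ if and only if $\vm\ge u^*$.
\end{Corollary}

Thus a signal guarantees the commitment payoff only when it makes reputation unnecessary. More can be said in the games used to model product quality. Call a game \textit{monotone-supermodular} if $A$ and $B$ are totally ordered, $u_1$ is strictly decreasing in $a$ and strictly increasing in $b$, $u_2$ has strictly increasing differences, and $a^*$ is the unique maximizer of $u_1(a,b(a))$ and is not the lowest action.

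\begin{Corollary}\label{C2}
In every monotone-supermodular game that satisfies Assumptions \ref{A1} and \ref{A3}, Assumption \ref{A2} holds and $w\le\vm<u^*$. Hence the limit in (\ref{formula}) is the minmax payoff.
\end{Corollary}

The proof is in Appendix \ref{secB}. The corollary allows unboundedly informative signals with monotone likelihood ratios, which are the signals of Pei's Theorem 4$'$.

Outside this class, reputation can have a positive but limited value. Consider the game
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $T$ & $M$ & $N$\\\hline
$H$ & $2,1$ & $-6,0$ & $-1,-3$\\\hline
$L$ & $3,-3$ & $-12,0$ & $0,1$\\\hline
\end{tabular}
\end{center}
Let $a^*=H$, and suppose the buyer sees a defect with probability $1/2$ under $L$ and never under $H$. She is willing to play $M$ when her posterior on $L$ lies in $[1/4,3/4]$. The plan that plays $N$ after a defect and $M$ otherwise holds the seller to $\vm=-6$. In any obedient pair, however, a defect is at least one quarter as likely as $M$, and hence so is $N$. Every camouflage therefore pays at least $\frac45(-6)+\frac15(-1)=-5$. This value is approached by letting $\mu$ put almost all its weight on the above plan with $\alpha(L)=2/5$, and the rest on a fully mixed $\alpha$ against which the buyer always plays $N$. So $\vm=-6<w=-5<u^*=2$.

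\subsection{Proof of Theorem 1}\label{sub4.1}

Fix an information structure and an equilibrium. Let $\PP$ be the distribution of outcomes and $\PP^c$ its conditional distribution given the commitment type. Let $\alpha_t$ be buyer $t$'s forecast before she sees $s_t$, and let $\beta_t$ be her plan. After changing $\beta_t$ at signals that are impossible under $\alpha_t$, which affects neither distribution, we have $o_t\equiv(\alpha_t,\beta_t)\in\OO$ almost surely. Define probability measures on $\OO$ by
\[
\int F\,d\nu_\delta\equiv\sum_t(1-\delta)\delta^t\,\E^c[F(o_t)],\qquad
\int F\,d\mu_\delta\equiv\sum_t(1-\delta)\delta^t\,\E^c\big[\E[F(o_t)\,|\,b^t]\big].
\]
By always playing $a^*$, the strategic type obtains $\int u_1(a^*,\beta)\,d\nu_\delta$.

Given $b^t$, the distribution of $b_t$ is $\E[y(\alpha_t,\beta_t)|b^t]$ under $\PP$ and $\E^c[y(a^*,\beta_t)|b^t]$ under $\PP^c$. Since $\PP\ge\pi_0\PP^c$, the chain rule bounds the $\PP^c$-expected sum of the relative entropies of the latter with respect to the former by $\log(1/\pi_0)$, as in Gossner (2011). The inequalities of Pinsker and Jensen give
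\begin{equation}\label{e1}
\Big\|\int y(\alpha,\beta)\,d\mu_\delta-\int y(a^*,\beta)\,d\nu_\delta\Big\|_1\le\sqrt{2(1-\delta)\log(1/\pi_0)}.
\end{equation}

Let $\pi$ be the posterior probability of the commitment type given any information. For $\eta>0$,
\[
\pi_0\,\PP^c(\pi<\eta\pi_0)=\E[\pi\mathbf 1\{\pi<\eta\pi_0\}]\le\eta\pi_0.
\]
Apply this first to the posterior $\pi(b^t)$ given the record, using $\E[F(o_t)|b^t]\ge\pi(b^t)\E^c[F(o_t)|b^t]$. Apply it next to the buyer's own posterior, which is at most $\alpha_t(a^*)$. For every continuous $F:\OO\to[0,1]$ we obtain
\begin{equation}\label{e2}
\int F\,d\mu_\delta\ge\eta\pi_0\Big(\int F\,d\nu_\delta-\eta\Big),\qquad
\nu_\delta\{\alpha(a^*)<\eta\pi_0\}\le\eta.
\end{equation}

Suppose the theorem fails along a sequence of information structures and equilibria with $\delta\to1$. Pass to a subsequence on which $(\mu_\delta,\nu_\delta)$ converges weakly to some $(\mu,\nu)$. Then $\int u_1(a^*,\beta)\,d\nu\le w-\varepsilon$. By (\ref{e1}), $\int y(\alpha,\beta)\,d\mu=\int y(a^*,\beta)\,d\nu\equiv\bar y$. Both parts of (\ref{e2}) pass to the limit, the second because the set is open. Since $\eta$ is arbitrary, $\supp\nu\subseteq\supp\mu$ and $\nu\{\alpha(a^*)=0\}=0$.

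It remains to make the supports finite. The mean of a bounded random vector in a Euclidean space lies in the convex hull of any set that contains the vector almost surely. It also lies in the relative interior of the convex hull of its support. By the first fact there is a finitely supported $\nu'$ on $\supp\mu\cap\{\alpha(a^*)>0\}$ under which $y(a^*,\beta)$ and $u_1(a^*,\beta)$ have the same means as under $\nu$. By the second, $\bar y$ is the mean of $y(\alpha,\beta)$ under some finitely supported $\mu'$ whose support contains that of $\nu'$. Then $(\mu',\nu')$ is a camouflage with payoff below $w$, a contradiction. \qed

\subsection{Outline of the Proof of Theorem 2}

Call the seller \textit{clean} if he has played $a^*$ for a long stretch and \textit{tainted} otherwise, and let $p$ be the probability that he is clean given the record. Fix a camouflage with payoff $v$. A clean seller faces a pair drawn from $\nu$, and a tainted seller faces a pair drawn from $(\mu-p\nu)/(1-p)$. Given the record, the pair then has distribution $\mu$, so the buyer's choice reveals nothing. For this to work after every record, $p$ must stay small, and yet remain large relative to the probability of the commitment type. I obtain both properties by mixing in a second camouflage under which no choice proves that $a^*$ was played.

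Buyers make the prescribed actions optimal by charging the seller's gains to an account, which is cleared every $n$ periods. With a probability proportional to the balance, and of order $1-\delta$, the buyer raises an alarm. The alarm starts a \textit{settlement}, which can deliver any continuation value between roughly $\vm$ and $u^*$ even though only a few buyers know that value.

The absence of alarms slowly improves the seller's reputation. Once most of the discounted horizon has passed, play therefore moves to a stationary phase in which the commitment type also sets off alarms, at least as often as the strategic type does on average.

\section{Policy Implications}\label{sec5}

A camouflage requires the evidence about quality to stay out of the record. Suppose now that after each period a signal $z_t$, drawn from a distribution $\zeta(\cdot|a_t)$ on a finite set, is added to the record.

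\begin{Proposition}\label{P2}
Suppose Assumption \ref{A1} holds and $\zeta(\cdot|\alpha)\ne\zeta(\cdot|a^*)$ for every mixed action $\alpha\ne a^*$. Then Theorem \ref{T1} holds with $u^*$ in place of $w$.
\end{Proposition}

\begin{proof}
Repeat Section \ref{sub4.1} with the enlarged record. The analogue of (\ref{e1}) gives $\int\zeta(\cdot|\alpha)\,d\mu=\zeta(\cdot|a^*)$. So the mean of $\alpha$ under $\mu$ is $a^*$, and $\alpha=a^*$ on $\supp\mu$. Since $\supp\nu\subseteq\supp\mu$, obedience gives $\int u_1(a^*,\beta)\,d\nu=u^*$.
\end{proof}

Take the product choice game of Pei (2020). The buyer's payoffs are those of Section \ref{sec3}, and the seller earns $3$ from trust and pays $1$ for high quality, so $u^*=2$. A regulator certifies a high-quality product with probability $\epsilon\in(0,1)$. Pei argues that, thanks to observational learning, it is enough for the current buyer to see the certificate.

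By Corollary \ref{C2}, the guarantee under that policy is $\max\{0,3\epsilon-1\}$, which the seller would obtain with no reputation at all. In particular, inspecting up to a third of the products leaves his guarantee at zero. By Proposition \ref{P2}, publishing the certificates raises it to $2$ for every $\epsilon>0$. Publishing only failed inspections works equally well, and so does publishing noisy ones.

\section{Concluding Remarks}\label{sec6}

When society learns about an exogenous state, unboundedly informative signals keep choices informative. When it learns about a strategic seller, his actions also determine what buyers privately remember, and their responses to those memories can offset their responses to signals. The camouflage value measures how far this offsetting can go.

Formula (\ref{formula}) has three limitations. First, as in Pei's negative results, the prior must be small relative to the memory length. The formula does not describe the case of a fixed prior and a much longer memory, for which Liu and Skrzypacz (2014) obtain a positive result in a related model. Second, for a fixed $K$ the worst payoff may exceed $\max\{\vm,w\}$, and I do not compute it. Third, the general construction uses the device and its $K$-period memory. Proposition \ref{P1} shows that camouflage does not require a device, but the exact value without one remains open.

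\appendix
\section{Proof of Theorem 2}\label{secA}

Normalize $u_1$ to take values in $[0,1]$, and write $\iota\equiv1-\delta$. Lemma \ref{Lcam} shows that $w<u^*$. Given $v$, shrink $\varepsilon$ so that $\vm+4\varepsilon\le v$. I construct a PBE with payoff in $[v,v+3\varepsilon]$, which suffices because $\varepsilon$ is arbitrary. Formula (\ref{formula}) then follows from Theorem \ref{T1} and $\underline V\ge\vm$. Throughout, $\delta$ is close enough to $1$ given constants that depend on neither $K$ nor $\pi_0$. Error terms are uniform in dates, histories, $K$ and $\pi_0$.

\subsection{Two Camouflages}

Let $S(a)$ be the support of $f(\cdot|a)$. Let $\beta^+$ play $b^*$ on $S(a^*)$ and $b'$ on $S(a')\setminus S(a^*)$. Let $\beta^-$ play $b'$ on $S(a')$ and $b^*$ on $S(a^*)\setminus S(a')$. Complete both plans as in Section \ref{sec2}. By Assumption \ref{A1}, the pairs
\[
\widetilde P^+\equiv((1-q)a^*+qa',\beta^+),\qquad \widetilde P^-\equiv((1-q)a'+qa^*,\beta^-)
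\]
are obedient for all small $q>0$. Fix such a $q$. Since $\OO$ is closed, $P^+\equiv(a^*,\beta^+)$ and $P^-\equiv(a',\beta^-)$ are obedient as well. By Assumption \ref{A3}, every action leads to $b^*$ with probability at least $\gamma$ under $\beta^+$, and to $b'$ with probability at least $\gamma$ under $\beta^-$. Let $\varphi\ge\gamma$ be the probability of $b'$ under $(a^*,\beta^-)$. Define
\[
g(\alpha,\beta)\equiv\min_{a\in\supp\alpha}u_1(a,\beta).
\]

\begin{Lemma}\label{Lcam}
There is a camouflage $Q_2$ whose payoff $w_2$ satisfies $w_2<u^*$ and $w_2<\E_\mu[g]$. For every $v\in(w,u^*)$ there is a camouflage $Q_1$ with payoff $v$. Both can be chosen so that $\widetilde P^+,\widetilde P^-\in\supp\nu$ and so that, with $\bar y\equiv\E_\mu[y(\alpha,\beta)]$ and for some $\theta_0<1$,
\begin{equation}\label{reg}
\E_\mu\big[\alpha(a^*)\,y(a^*,\beta)\big]\le\theta_0\bar y,\qquad
\E_\nu\big[\alpha(a^*)\,y(a^*,\beta)\big]\le\theta_0\bar y
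\end{equation}
in every coordinate.
\end{Lemma}

\begin{proof}
For $Q_2$, let $\nu$ put weight $1/2$ on each of $\widetilde P^+$ and $\widetilde P^-$. Under $a^*$ this generates $b'$ with probability $\varphi/2$ and $b^*$ otherwise, so
\[
w_2=(1-\varphi/2)u^*+(\varphi/2)u_1(a^*,b')<u^*.
\]
Let $\mu$ put a small weight on each of $\widetilde P^+$ and $\widetilde P^-$, which generate only $b^*$ and $b'$. Divide the rest between $P^+$ and $P^-$ so that $b'$ has probability $\varphi/2$. As the small weight vanishes, $\E_\mu[g]$ tends to $(1-\varphi/2)u^*+(\varphi/2)u_1(a',b')$, which exceeds $w_2$ by Assumption \ref{A2}.

For $Q_1$, take a camouflage with payoff below $v$, mix in a small amount of $Q_2$, and then mix in the trivial camouflage until the payoff equals $v$.

For (\ref{reg}), both left sides are at most $\bar y$, so it is enough to show strict inequality wherever $\bar y(b)>0$. At $b=b^*$ this holds because $\widetilde P^+$ has positive weight in $\mu$ and $\nu$, and both $a^*$ and $a'$ can lead to $b^*$ under $\beta^+$. At $b\ne b^*$, equality in either case would mean that some obedient pair plays $b$ after a signal at which the buyer is certain of $a^*$. This contradicts Assumption \ref{A1}.
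\end{proof}

\subsection{Settlements}

\begin{Lemma}\label{Lsettle}
There are integers $m$ and $L$ such that the following holds when $\delta$ is close to $1$ and $K\ge2m+L$. Suppose that, at a date determined by the record, the seller and the next $m$ buyers know a target $W\in[\vm+2\varepsilon,u^*]$. Then one can assign to each subsequent history an obedient pair $(\alpha,\beta)$, known to the current buyer, so that:
\begin{enumerate}
\item If buyers follow their plans, every action in $\supp\alpha$ is optimal at every history, and the seller's initial continuation payoff is $W$.
\item If $W=u^*$, the pair is $P^+$ for as long as $(a^*,b^*)$ has been played.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\kappa\equiv\varepsilon/4$. Choose $m$ so that $\rho\equiv3/(\gamma m)\le\kappa/2$, choose $L\ge16m^2/\varepsilon$, and let $e\equiv2m\iota$. Play proceeds in rounds. Each round starts with an interval $[\underline W,\overline W]$ that is determined by the record and contains the current target $W$. Its width $D$ and its endpoints satisfy
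\begin{equation}\label{inv}
D\ge me,\qquad \underline W-\kappa D\ge\vm+\varepsilon,\qquad \overline W\le u^*.
\end{equation}
The first interval is $[\vm+2\varepsilon,u^*]$. A round consists of a trial, possibly followed by $L$ minmax periods.

\medskip\noindent\textit{The trial.} Let $\Delta\equiv D/m$ and $G_j\equiv\underline W+(j-1)\Delta$ for $j=1,\ldots,m+1$. Write $W=zG_i+(1-z)G_{i+1}$ with $i\le m$ and $z\in[0,1]$, taking the smallest such $i$. The trial has at most $m$ steps. The pair is $P^+$ before step $i$ and $P^-$ after it. At step $i$ the device selects $P^-$ with probability $z$ and $P^+$ otherwise. The trial ends at the first step $j$ at which the buyer does not play $b^*$. If there is no such step, put $j=m+1$. The seller's \textit{score} is
\[
\Pi\equiv\begin{cases}G_j&\text{if $j=m+1$, or if he played $a'$ at step $j$,}\\ G_j-\Delta/\gamma&\text{otherwise.}\end{cases}
\]
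Book each period of the trial at $u_1(a,b)$ if $b\ne b^*$, and at $\max\{u_1(a,b^*),u^*\}$ if $b=b^*$. If the trial lasted $l$ periods and the discounted average of the booked amounts is $\bar c$, define the new target $W'$ by
\[
(1-\delta^l)\bar c+\delta^lW'=\Pi.
\]

If the seller receives $W'$ afterwards, his payoff is $\Pi$ minus one nonnegative term for each period, and that term is zero when he obeys. So it suffices to show that obeying maximizes his expected score. Obeying from step $j$ onward is worth $G_j$ if $j>i$, and $W$ if $j\le i$ and the device has not yet been drawn. Under $P^-$ at step $j$, action $a'$ ends the trial with score $G_j$. Any other action ends it with probability at least $\gamma$, and so scores at most
\[
(1-\gamma)G_{j+1}+\gamma(G_j-\Delta/\gamma)\le G_j.
\]
Under $P^+$ at step $j$, action $a^*$ leads to $b^*$ for sure. This is worth at least $G_{j+1}$, while any other choice by the buyer is worth at most $G_j$. By backward induction, obeying is optimal and yields $W$.

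\medskip\noindent\textit{The next interval.} By (\ref{inv}), $\Pi\in[0,1]$, so $|W'-\Pi|\le\delta^{-m}-1\le e\le\Delta$. If $j=m+1$, then $\bar c\ge u^*\ge\Pi$ and hence $W'\le\overline W$. Put
\[
\overline W'\equiv\min\{G_j+e,\overline W\},\qquad D'\equiv\max\{me,\rho D\},\qquad \underline W'\equiv\overline W'-D'.
\]
This interval is determined by the record. It contains $W'$ because $\Delta/\gamma+2e\le\rho D$. Since $\overline W'\ge\underline W$ and $(1+\kappa)D'\le\kappa D+2me$,
\begin{equation}\label{slack}
\underline W'-\kappa D'\ge\vm+\varepsilon-2me.
\end{equation}
If $\underline W'-\kappa D'\ge\vm+\varepsilon$, then (\ref{inv}) holds and the next round begins.

Otherwise $\overline W'<\vm+\varepsilon+\kappa+2me$. In this case a pair $(\alpha,\beta)$ that attains $\vm$ is played for $L$ periods. Let $\bar u\in[0,\vm]$ be the discounted average of $u_1(a,\beta)$ over the seller's realized actions, and let $\chi\equiv\delta^{-L}-1\ge L\iota$. Set the next target to $W''\equiv W'+\chi(W'-\bar u)$. Then every sequence of actions gives the seller $W'$. By (\ref{slack}), $W'\ge\vm+\varepsilon/2$, so $W''$ lies in
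\[
[\underline W'+\chi\varepsilon/2,\ \overline W'+\chi],
\]
which is the next interval. Its width is between $D'$ and $D'+\chi$. The left side of (\ref{slack}) therefore rises by at least $\chi\varepsilon/4\ge4m^2\iota=2me$, while the upper endpoint stays below $\vm+2\varepsilon<u^*$. So (\ref{inv}) holds again.

\medskip\noindent\textit{Conclusion.} Each new target depends only on the record and on the seller's actions in the preceding round. It does not depend on the previous target, so a memory of $2m+L$ periods suffices. Targets are bounded, and the first statement follows from the one-shot deviation principle. If $W=u^*$, the trial prescribes only $P^+$. Playing $(a^*,b^*)$ throughout gives $W'=\overline W'=u^*$, so no minmax periods follow. This proves the second statement.
\end{proof}

\subsection{Play Before the Settlement}

\paragraph{Constants:} Let $\mu_{\min}$ be the smallest positive $\mu$-weight in $Q_1$ and $Q_2$. Let $\alpha_{\min}$ be the smallest value of $\alpha(a^*)$ on the supports of their distributions $\nu$. For $p\le\mu_{\min}/2$, the distribution $\mu^p\equiv(\mu-p\nu)/(1-p)$ satisfies
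\begin{equation}\label{mup}
(\mu_{\min}/2)\,\nu\le\mu^p\le\mu/(1-p).
\end{equation}
Increase $\theta_0<1$ if necessary so that $\theta_0\ge(1-q)/(1-q+q\gamma)$. Let $\lambda\equiv u^*-w_2$ and $\eta\equiv\gamma\varepsilon$. Choose, in this order:
\begin{enumerate}
\item an integer $n\ge\max\{2,1/\varepsilon\}$, and $\sigma\in(0,\lambda/2]$ with $\E_\mu[g]\ge w_2+2\sigma$ in $Q_2$;
\item $\bar p\in(0,\mu_{\min}/2]$ such that $\theta\equiv\theta_0/(1-\bar p)<1$, $\bar pn/\varphi<\sigma/2$, and $\E_{\mu^p}[g]\ge w_2+\sigma$ in $Q_2$ for all $p\le\bar p$;
\item an integer $k>4/\sigma$ with $2\theta^k\le\bar p$;
\item $x\equiv\min\{(u^*-v)/2,\ \lambda\eta/(20n)\}$ and $\overline K\equiv n+2k+2m+L$.
\end{enumerate}

\paragraph{Calendar:} Dates $n-1,2n-1,\ldots$ are \textit{audit dates}. The others are \textit{ordinary}. Let $T$ be the smallest multiple of $n$ with $\delta^T\le\varepsilon$. The first $k$ ordinary dates form the \textit{warm-up}. The remaining ordinary dates use $Q_1$ if $t<T$ and $Q_2$ if $t\ge T$. Let $\omega_t$ equal $u^*$ at warm-up and audit dates, $v$ at dates that use $Q_1$, and $w_2$ at dates that use $Q_2$.

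Set $U_t\equiv u^*-x$ for $t=T,T+n,\ldots$. Determine the other $U_t$ by requiring $U_t=\iota\omega_t+\delta U_{t+1}$ at every date except the audit dates after $T$. At audit dates define $J_t$ by
\[
\iota J_t\equiv U_t-\iota u^*-\delta U_{t+1}.
\]
Then $J_t=0$ before $T$. After $T$ it equals a constant $J$, and as $\delta\to1$,
\[
J\to J_\infty\equiv(n-1)(\lambda-x)-x\in[\lambda/2,\,n-1].
\]
Before $T$, $U_t$ is a weighted average of $v$, $u^*$ and $u^*-x$. From $T$ onward, $U_t=u^*-x+O(\iota)$. Since audit dates have frequency $1/n\le\min\{1/2,\varepsilon\}$,
\begin{equation}\label{Ubounds}
v\le U_t\le u^*-x+O(\iota)\ \text{ for all } t,\qquad U_0\le v+3\varepsilon.
\end{equation}

\paragraph{State:} The seller has a \textit{streak} $r_t\in\{0,\ldots,k\}$ and a \textit{balance} $Z_t$, with $r_0=k$ and $Z_0=0$. After an ordinary date the streak becomes $\min\{r_t+1,k\}$ if $a_t=a^*$, and $0$ otherwise. Audit dates leave it unchanged. He is \textit{clean} if $r_t=k$ and \textit{tainted} otherwise. His promised continuation payoff, before $\xi_t$ is drawn, is $U_t+\iota Z_t$. Let $\Phi(r)\equiv2(k-r)/k$.

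\paragraph{Ordinary Dates:} During the warm-up the pair is $\widetilde P^+$. Afterwards, let $p\equiv\min\{\bar p,\PP(r_t=k\,|\,b^t)\}$, with $p\equiv0$ if the record has probability zero. This number is determined by play before date $t$. The device draws the pair $(\alpha,\beta)$ from $\nu$ if the seller is clean and from $\mu^p$ if he is tainted. Let $\bar g$ be the mean of $g$ under the lottery in use. If the seller plays $a$, then $Z_{t+1}\equiv(Z_t-d)/\delta$, where
\[
d\equiv\begin{cases}u_1(a,\beta)-u_1(a^*,\beta)&\text{if he is clean at $t$,}\\ \max\{u_1(a,\beta)-g(\alpha,\beta),0\}+\bar g-\omega_t&\text{if he is tainted at $t$.}\end{cases}
\]

\paragraph{Audit Dates:} Define
\[
V\equiv\iota u^*+\delta\big(U_{t+1}+\iota\Phi(r_t)\big),\qquad R\equiv\iota u_1(a^*,b')+\delta u^*,\qquad X\equiv J_t+Z_t-\delta\Phi(r_t),
\]
so that the promised payoff is $V+\iota X$. The \textit{stake} $\psi$ and the \textit{alarm pair} are:
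\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Case & Stake $\psi$ & Alarm pair\\\hline
$X<0$ & $-\eta$ & $P^-$\\\hline
$X\ge0$, tainted & $R-V$ & $P^-$\\\hline
$X\ge0$, clean & $\varphi(R-V)$ & $\widetilde P^-$\\\hline
\end{tabular}
\end{center}
With probability $\iota X/\psi$ the device calls an \textit{alarm}, and the alarm pair is used. Otherwise the pair is $P^+$. In either case, if $b_t=b^*$, play continues with $Z_{t+1}\equiv\Phi(r_t)-\mathbf 1\{a_t\ne a^*\}/\delta$. If $b_t\ne b^*$, the settlement of Lemma \ref{Lsettle} begins and lasts forever, with target
\[
W\equiv\begin{cases}\big(V+\psi-\iota u_1(a',b')\big)/\delta&\text{if there was an alarm and $a_t=a'$,}\\ u^*&\text{if there was an alarm, $\psi>0$ and $a_t=a^*$,}\\ \vm+2\varepsilon&\text{otherwise.}\end{cases}
\]

\paragraph{Feasibility:} The balance is reset at each audit and $|d|\le2$, so $|Z_t|\le2n+1$ and $|X|\le5n$. By (\ref{Ubounds}),
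\begin{equation}\label{Vbounds}
R-V\ge x/2,\qquad V-\varepsilon\ge\iota+\vm+2\varepsilon.
\end{equation}
The probability of an alarm is therefore at most $C\iota\le1/2$, where $C\equiv5n/\min\{\eta,\varphi x/2\}$. Every target lies in $[\vm+2\varepsilon,u^*]$, by (\ref{Vbounds}) and because $V-\eta\le V+\psi\le R$ and $u_1(a^*,b')<u_1(a',b')$.

The streak and the balance depend only on the record and on the actions and device realizations of the last $n+2k$ periods. When $K\ge\overline K$, every buyer thus knows her pair, and the first $m$ buyers of a settlement know its target. Moreover, a seller who has played $a^*$ throughout the last $\min\{t,K\}$ periods is clean and has zero balance. In particular, the commitment type faces only pairs with $\alpha(a^*)\ge\alpha_{\min}$. He enters a settlement only with target $u^*$, and from then on faces only $P^+$.

\paragraph{Strategies and Beliefs:} Each buyer follows the plan of her pair $(\alpha,\beta)$. Her belief $\pi(h^t)$ in the commitment type is given by Bayes rule if that type can generate $h^t$, and is zero otherwise.\footnote{By induction, play at each date uses only finitely many cutoffs for $\xi_t$. One may therefore replace $\xi_t$ by the cell of a finite partition, so that Bayes rule is elementary. Beliefs about the unobserved part of the history are irrelevant, since the seller's strategy depends only on $h^t$.} In a settlement the strategic type plays $\alpha$. Before the settlement he plays
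\begin{equation}\label{mix}
\frac{\alpha-\pi(h^t)a^*}{1-\pi(h^t)}.
\end{equation}
Lemma \ref{Lbelief} shows that $\pi(h^t)\le\alpha_{\min}/2$ before the settlement, so (\ref{mix}) is a mixed action supported in $\supp\alpha$. At every history the buyer's forecast is then $\alpha$, and her plan is optimal.

\subsection{The Seller's Incentives}

At an ordinary date, action $a$ followed by the promised continuation yields
\[
U_t+\iota Z_t+\iota\big(u_1(a,\beta)-d-\omega_t\big).
\]
For a clean seller the last bracket is $u_1(a^*,\beta)-\omega_t$, whatever he plays. For a tainted seller it is $\min\{u_1(a,\beta),g(\alpha,\beta)\}-\bar g$, which is maximized by every action in $\supp\alpha$. In both cases the maximized bracket has mean zero under the lottery, so the promise is kept.

At an audit date, the outcome $(a^*,b^*)$ is worth $V$, and $(a,b^*)$ is worth at most $V$ for every other $a$. By (\ref{Vbounds}), an outcome that leads to the target $\vm+2\varepsilon$ is worth at most $V-\varepsilon$. Without an alarm, $a^*$ is therefore optimal and yields $V$. With an alarm there are three cases.
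\begin{itemize}
\item Action $a'$ leads to $b'$ for sure and yields $V+\psi$.
\item If $\psi>0$, action $a^*$ yields $V+\varphi(R-V)\le V+\psi$, with equality when the seller is clean.
\item Any remaining action leads to the target $\vm+2\varepsilon$ with probability at least $\gamma$, and yields at most $V-\gamma\varepsilon\le V+\psi$.
\end{itemize}
Every prescribed action is thus optimal, and the expected payoff is $V+\iota X$, as promised. Promised payoffs are bounded, and Lemma \ref{Lsettle} covers settlements. By the one-shot deviation principle, the seller's strategy is optimal after every history. His payoff is $U_0\in[v,v+3\varepsilon]$.

\subsection{The Buyers' Beliefs}

Let $\pi(b^t)$ be the probability of the commitment type given the record, and let $c\equiv\mu_{\min}\alpha_{\min}/4$. The next lemma completes the proof.

\begin{Lemma}\label{Lbelief}
There is a constant $C_1$, independent of $\delta$, $K$ and $\pi_0$, with the following property. If $\pi_0<\overline\pi_0\equiv\alpha_{\min}c^{2K}/(2C_1)$, then at every history of positive probability before the settlement:
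\begin{enumerate}
\item[(a)] $\PP(r_t=k\,|\,b^t)\le\bar p$, provided that the warm-up is over;
\item[(b)] $\pi(b^t)\le C_1\pi_0$;
\item[(c)] $\pi(h^t)\le\alpha_{\min}/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose the claims hold before date $t$. Then play is well defined before $t$, and each buyer's forecast is the $\alpha$ of her pair. Consider an ordinary date $\tau<t$ after the warm-up. By (a), the number $p$ is the true probability that the seller is clean given $b^\tau$. So the pair has distribution $p\nu+(1-p)\mu^p=\mu$ under $\PP$, and distribution $\nu$ under $\PP^c$. By the definition of a camouflage,
\begin{equation}\label{noleak}
\PP(b_\tau=\cdot\,|\,b^\tau)=\bar y=\PP^c(b_\tau=\cdot\,|\,b^\tau),
\end{equation}
the second equality holding whenever the commitment type can generate $b^\tau$.

\medskip\noindent\textit{Proof of (a).} At an ordinary date $\tau$, condition on the buyer's history other than $\xi_\tau$. The probability of $(a_\tau,b_\tau)=(a^*,b)$ is at most $\theta\,\PP(b_\tau=b\,|\,b^\tau)$. After the warm-up this follows from (\ref{reg}), (\ref{mup}) and (\ref{noleak}). During the warm-up it follows from the choice of $\theta_0$.

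For $j\le k$, let $E^\tau_j$ be the event that $a^*$ was played at the last $j$ ordinary dates before $\tau$. Buyer $\tau$ observes this event. Hence, for $j<k$,
\[
\PP(E^{\tau+1}_{j+1}\,|\,b^{\tau+1})\le\theta\,\PP(E^\tau_j\,|\,b^\tau).
\]
At an audit date $b^*$ has probability at least $1-C\iota$, so observing it multiplies the conditional probability of any event by at most $(1-C\iota)^{-1}$. At most $k$ audit dates have occurred since the $k$th most recent ordinary date. Therefore $\PP(r_t=k\,|\,b^t)\le\theta^k(1-C\iota)^{-k}\le2\theta^k\le\bar p$.

\medskip\noindent\textit{Proof of (b).} A warm-up date multiplies $\pi(b^\tau)$ by at most $(1-q)^{-1}$. By (\ref{noleak}), other ordinary dates leave it unchanged. An audit date before $T$ multiplies it by at most $(1-C\iota)^{-1}$. Since $T\le n+\log(1/\varepsilon)/\iota$, the product of all these factors is bounded by a constant $C_1\ge1$. It remains to show that observing $b^*$ at an audit date after $T$ does not raise $\pi(b^\tau)$.

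After each audit, $Z\le\Phi(r)$. Suppose this inequality holds at an ordinary date that uses $Q_2$, and let $(r',Z')$ be the next state.
\begin{itemize}
\item If the seller is clean and plays $a^*$, then $r'=k$ and $Z'\le0$.
\item If he is clean and plays another action, then $r'=0$ and $Z'\le1/\delta\le\delta\Phi(0)-\sigma/2$.
\item If he is tainted, then $d\ge\sigma$ and $\Phi(r')\ge\Phi(r)-2/k$. Since $2/k<\sigma/2$, we get $Z'\le(\Phi(r)-\sigma)/\delta\le\delta\Phi(r')-\sigma/2$.
\end{itemize}
In each case $Z'\le\Phi(r')$, so the argument can be repeated up to the next audit. It shows that at an audit date after $T$, $X\le J$ if the seller is clean and $X\le J-\sigma/2$ if he is tainted.

At such a date $R-V=x+O(\iota)$. When $X<0$, the probability of an alarm is at most
\[
\frac{5n\iota}{\eta}\le\frac{\iota\lambda}{4x}\le\frac{\iota}{x}\Big(J_\infty-\frac\sigma2\Big).
\]
On the equilibrium path $b_\tau\ne b^*$ requires an alarm. Using (a) to bound the probability of a clean seller,
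\[
\PP(b_\tau\ne b^*\,|\,b^\tau)\le\frac{\iota}{x}\Big(\frac{\bar pJ_\infty}{\varphi}+J_\infty-\frac\sigma2+o(1)\Big),
\]
whereas
\[
\PP^c(b_\tau\ne b^*\,|\,b^\tau)=\varphi\cdot\frac{\iota J}{\varphi(R-V)}=\frac{\iota}{x}\big(J_\infty+o(1)\big).
\]
The first is smaller because $\bar pn/\varphi<\sigma/2$. So observing $b^*$ does not raise $\pi(b^\tau)$.

\medskip\noindent\textit{Proof of (c).} We may assume that the commitment type can generate $h^t$. Let $t_0\equiv\max\{0,t-2K\}$. Bound $\PP(h^t)$ from below by the probability that $h^t$ occurs and $a^*$ is played at every date from $t_0$ to $t-1$.

First take a date $\tau\in[t_0,t-K)$, whose device realization is not part of $h^t$. Whatever the type and the earlier history, the probability of $(a^*,b_\tau)$ is at least $c\,\PP^c(b_\tau|b^\tau)$. At an ordinary date this holds because, by (\ref{mup}), the lottery is at least $\mu_{\min}/2$ times the one the commitment type faces, and at each pair of the latter $a^*$ is played with probability at least $\alpha_{\min}/2$. At an audit date it holds because $b_\tau=b^*$ and an alarm has probability at most $1/2$.

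Next take a date $\tau\ge t-K$. On the event considered, the seller has played $a^*$ throughout the last $\min\{\tau,K\}$ periods. The pair is therefore the same function of $\xi_\tau$ as for the commitment type, and $a^*$ is played with probability at least $\alpha_{\min}/2$. So $(\xi_\tau,a^*,b_\tau)$ is at least $c$ times as likely as under $\PP^c$.

Under $\PP^c$, play at different dates before the settlement depends on the past only through the calendar. Multiplying the bounds gives $\PP(h^t)\ge c^{2K}\,\PP(b^{t_0})\,\PP^c(h^t|b^{t_0})$. By (b),
\[
\pi(h^t)\le c^{-2K}\pi(b^{t_0})\le c^{-2K}C_1\pi_0\le\alpha_{\min}/2.\qedhere
\]
\end{proof}

\section{Proof of Corollary 2}\label{secB}

Let $a'$ be the lowest action. Then $u_1(a^*,b')<u_1(a',b')<u^*$, which gives Assumption \ref{A2}. Let $a(s)$ be the lowest action under which $s$ is possible, and let $\underline\beta(s)\equiv b(a(s))$. Let $\underline\alpha$ give the $j$th lowest action a probability proportional to $\epsilon^j$. For small $\epsilon$ the posterior after $s$ is close to $a(s)$, so $(\underline\alpha,\underline\beta)$ is obedient.

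In any obedient pair, the belief after $s$ is concentrated on actions at least as high as $a(s)$. By increasing differences, the buyer plays at least $\underline\beta(s)$. Hence $\vm=\max_au_1(a,\underline\beta)$. Since $b(\cdot)$ is nondecreasing, $u_1(a,\underline\beta)\le u_1(a,b(a))$ for every $a$. The right side is below $u^*$ when $a\ne a^*$. When $a=a^*$ the inequality is strict, because $\underline\beta(s^\circ)=b'$ is lower than $b^*$. Thus $\vm<u^*$.

Let $B_0\equiv\{b(a):a\in A\}$. For each $a$, take an obedient pair in which the seller plays $a^*$ with a small positive probability and $a$ otherwise, while the buyer plays $b(a)$ on $S(a)$ and $b^*$ on $S(a^*)\setminus S(a)$. Let $\nu$ put a small weight on each of these pairs and the rest on $(\underline\alpha,\underline\beta)$. By Assumption \ref{A3}, $\E_\nu[y(a^*,\beta)]$ has support exactly $B_0$.

Every pair in $\supp\nu$ generates only actions in $B_0$, and each action in $B_0$ is generated with certainty by an obedient pair with a pure $\alpha$. We can therefore let $\mu$ put a sufficiently small weight on each pair in $\supp\nu$, and distribute the rest over these pure pairs so that $\E_\mu[y(\alpha,\beta)]=\E_\nu[y(a^*,\beta)]$. This is a camouflage whose payoff is arbitrarily close to $u_1(a^*,\underline\beta)\le\vm$. Hence $w\le\vm$. \qed

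\end{document}
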